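\documentclass[reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\setlist[enumerate]{label=(\arabic*)}

\title{Sharp thresholds for Lipschitz maps onto cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 26A16, 46B85}

\begin{document}

\begin{abstract}
A compact metric space of Hausdorff dimension greater than $k$ has a Lipschitz map onto $[0,1]^k$, while a space of positive $k$-dimensional measure may have none. We locate the threshold between these two conditions. For spaces of finite upper box dimension, positive Hausdorff measure for the gauge $r^k\log^{-q}(1/r)$ is sufficient if $q>k$ and insufficient if $q<k$. If the space also lies in a Hilbert space and $k\ge2$, the critical exponent is $k/2$. With no assumption on covering numbers, a gauge is sufficient exactly when it is $O(r^{k+\varepsilon})$ for some $\varepsilon>0$. The main step is a dimension reduction theorem, which we derive from G\'asp\'ar's generalized strips.
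\end{abstract}

\maketitle

\section{Introduction}

Keleti, M\'ath\'e and Zindulka \cite{KMZ} raised the following question, which they trace back to a conjecture of Kolmogorov from 1932:

\begin{Question}\label{q_main}
    Which compact metric spaces $X$ admit a Lipschitz map onto $[0,1]^k$?
\end{Question}

We will simply say that such a space \emph{maps onto the $k$-cube}. The condition $\cH^k(X)>0$ is necessary. Laczkovich asked whether it is sufficient for $X\subseteq\R^k$. G\'asp\'ar recently proved that it is, using the generalized strips that he had introduced in \cite{G1} for Kolmogorov's problem on contractions onto polygons:

\begin{Thm}[G\'asp\'ar \cite{G2}]\label{laczkovich}
    Every compact set in $\R^k$ of positive Lebesgue measure maps onto the $k$-cube.
\end{Thm}

Outside $\R^k$ this fails: Vitushkin, Ivanov and Melnikov \cite{VIM} found a compact planar set of positive length that does not map onto a segment. The general positive result is the following, whose second part rests on a theorem of Mendel and Naor \cite{MN2}:

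\begin{Thm}[Keleti, M\'ath\'e, Zindulka \cite{KMZ}]\label{kmz}
    A compact ultrametric space with $\cH^k(X)>0$ maps onto the $k$-cube. So does every compact metric space of Hausdorff dimension greater than $k$.
\end{Thm}

Thus Question~\ref{q_main} is about spaces of dimension exactly $k$. Zindulka \cite{Zin} studied this case under a weak doubling condition and obtained surjections that are H\"older with every exponent below $1$. Our aim is to determine how much more than $\cH^k(X)>0$ is needed for a Lipschitz surjection.

\begin{Def}
    A \emph{gauge} is a continuous, strictly increasing function $h$ on $[0,\infty)$ such that $h(0)=0$ and $h(2r)/h(r)$ is bounded. The corresponding Hausdorff measure is denoted by $\cH^h$. For $q\ge0$, we put
    \[h_{k,q}(r)=r^k\log^{-q}(e+1/r).\]
    We call $h$ \emph{$k$-sufficient} for a class of compact metric spaces if every $X$ in the class with $\cH^h(X)>0$ maps onto the $k$-cube.
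\end{Def}

Our first result describes all sufficient gauges when there is no restriction on the space.

\begin{Thm}\label{main_all}
    For every gauge $h$ and every $k\ge1$, the following are equivalent:
    \begin{enumerate}
        \item $h$ is $k$-sufficient for compact metric spaces.
        \item $h$ is $k$-sufficient for compact subsets of $\ell_2$.
        \item There is an $\varepsilon>0$ such that $h(r)=O(r^{k+\varepsilon})$ as $r\to0$.
    \end{enumerate}
\end{Thm}

A criterion that applies in dimension $k$ must therefore also bound the space from above. We do this in terms of $\cN(X,r)$, the least number of sets of diameter at most $r$ that cover $X$.

\begin{Def}
    Let $s\ge1$. A compact metric space $X$ has \emph{order $s$} if $\log\cN(X,r)=O(\log^s(1/r))$ as $r\to0$.
\end{Def}

Order $1$ means finite upper box dimension. Such spaces can be very far from doubling. For each order, we find the exact critical exponent:

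\begin{Thm}\label{main_metric}
    Let $k\ge1$. For compact metric spaces of order $s$, the gauge $h_{k,q}$ is $k$-sufficient if $q>ks$, and it is not if $q<ks$.
\end{Thm}

Our main result is that Euclidean geometry halves this exponent:

\begin{Thm}\label{main_hilbert}
    Let $k\ge2$. For compact subsets of $\ell_2$ of order $s$, the gauge $h_{k,q}$ is $k$-sufficient if $q>ks/2$, and it is not if $q<ks/2$.
\end{Thm}

The positive part of Theorem~\ref{main_hilbert} is a nonlinear version of the projection theorem of Marstrand, Kaufman and Mattila \cite[Chapter 9]{Mat}. Linear images of sets of finite box dimension in $\ell_2$ were studied by Hunt and Kaloshin \cite{HK}. A random linear map has to be scaled down to suit the scales at which $X$ has the most points, and the resulting energy estimate misses the critical exponent. We replace it with Lipschitz maps into spaces $\R^{Cm}$ that preserve distances, up to an absolute constant, at all places and scales where $X$ looks like a set of $e^m$ points. These maps are given by Proposition~\ref{reduction}.

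In Section~\ref{sec:metric}, we prove the positive part of Theorem~\ref{main_metric}, which is a short application of known random partitions. Section~\ref{sec:hilbert} contains the dimension reduction and the positive part of Theorem~\ref{main_hilbert}. All negative statements come from one product construction, given in Section~\ref{sec:examples}. It also supplies simple spaces with $\cH^k(X)>0$ that do not map onto the $k$-cube, as requested in \cite[Section 5]{KMZ}. The cases we leave open are listed in Section~\ref{sec:open}.

Balls are closed, $\lambda$ is the Lebesgue measure, and $c,C$ are positive constants that may change from line to line. If a subset of $X$ maps onto the $k$-cube, then so does $X$, since the coordinate functions can be extended and truncated.

\section{Proof of sufficiency for metric spaces}\label{sec:metric}

By Howroyd's version of Frostman's lemma \cite{How}, a compact metric space $X$ has $\cH^h(X)>0$ if and only if it carries a Borel probability measure $\mu$ such that
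\begin{equation}\label{frostman}
    \mu(B(x,r))\le Ch(r)\qquad(x\in X,\ r>0).
\end{equation}
In this section and the next, we fix such a $\mu$ and replace $X$ with its support. Splitting $X$ into sets of diameter at most $r$, we get
\begin{equation}\label{inverse_mass}
    \int\frac{d\mu(x)}{\mu(B(x,r))}\le\cN(X,r).
\end{equation}
So by Jensen's inequality, the non-increasing function
\[H(r)=-\int\log\mu(B(x,r))\,d\mu(x)\]
satisfies $0\le H(r)\le\log\cN(X,r)$.

\begin{Def}
    Two points of a metric space $Y$ are in the same \emph{$t$-component} if they are joined by a finite sequence in $Y$ with steps of length at most $t$.
\end{Def}

The next lemma uses the random partition of Calinescu, Karloff and Rabani \cite{CKR}, in the way it was used by Mendel and Naor \cite{MN1} to find ultrametric subsets.

\begin{Lemma}\label{partition}
    If $0<t\le r/8$, then there is a Borel set $Y\subseteq X$ whose $t$-components have diameter at most $r$ and for which
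    \[\mu(X\setminus Y)\le\frac{8t}{r}\bigl(H(r/8)-H(r)\bigr).\]
\end{Lemma}
\begin{proof}
    Take $R$ uniformly from $[r/4,r/2]$ and points $z_1,z_2,\dots$ with law $\mu$, all independent. Let $Y$ consist of those $x$ for which the first $z_i$ in $B(x,R+t)$ exists and lies in $B(x,R-t)$. If $x\in Y$ and $d(x,y)\le t$, then this $z_i$ is also the first point in $B(y,R)$. Hence each $t$-component of $Y$ lies in a single ball $B(z_i,R)$.

    Fix $x$, and write $g(u)=\log\mu(B(x,u))$. The probability that $x\notin Y$ is
    \[\E\bigl(1-e^{g(R-t)-g(R+t)}\bigr)\le\frac4r\int_{r/4}^{r/2}\bigl(g(u+t)-g(u-t)\bigr)\,du\le\frac{8t}r\bigl(g(r)-g(r/8)\bigr).\]
    Integrating in $x$, we see that some outcome has the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_metric} for $q>ks$]
    Let $r_j=8^{-j}$ and $t_j=j^{-q/k}r_{j+1}$, and let $Y_j$ be given by Lemma~\ref{partition} for $r_j$ and $t_j$. Since $H(r_j)=O(j^s)$,
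    \[\sum_{2^l\le j<2^{l+1}}\mu(X\setminus Y_j)\le2^{-lq/k}H(r_{2^{l+1}})\le C2^{l(s-q/k)}.\]
    This is summable in $l$. So for some $j_0$, there is a compact set $Y\subseteq\bigcap_{j\ge j_0}Y_j$ with $\mu(Y)>0$.

    For distinct $x,y\in Y$, put $\rho(x,y)=t_j$, where $j\ge j_0$ is the least index for which $x$ and $y$ are in different $t_j$-components of $Y$. Then $\rho$ is an ultrametric and $\rho\le d$. In particular, $(Y,\rho)$ is compact. A set of $\rho$-diameter $t_{j+1}$, where $j\ge j_0$, lies in one $t_j$-component, so its measure is at most $Ch_{k,q}(r_j)\le Ct_{j+1}^k$. Therefore $\cH^k(Y,\rho)>0$. By Theorem~\ref{kmz}, $(Y,\rho)$ maps onto the $k$-cube, and so does $(Y,d)$.
\end{proof}

\section{Dimension reduction and sufficiency in Hilbert space}\label{sec:hilbert}

Suppose that we are building a contraction into $\R^M$ from large scales to small ones, and that on the current piece of our set, it is affine with linear part $L$. The distances that $L$ shrinks can be restored by adding a small oscillating map. If the values of this map are orthogonal to the range of $L$, then the sum can be kept a contraction. However, each such correction uses up directions in the target. We recover them by composing with a map that is close to the identity and almost has low rank near our set. The number of steps is unbounded, so we need this map to be $1$-Lipschitz, and generalized strips provide such a map.

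We recall the notions from \cite{G1}. A function $u:\R^m\to\R$ is \emph{polyhedral} if it is a maximum of finitely many affine functions. The point $\prox_u(x)$ is the minimizer of $y\mapsto u(y)+|x-y|^2/2$. The \emph{generalized strip} $S(u)$ is the preimage under $\prox_u$ of the set where $u$ is not differentiable. Thus $\prox_u(S(u))$ is Lebesgue null. The map $\id-\prox_u$ is bounded by $\Lip u$, is $1$-Lipschitz, and is the gradient of a convex function (see \cite[Section 3]{G1} and \cite[Chapter 12]{BC}).

\begin{Thm}[{G\'asp\'ar, \cite[Lemma 3.15]{G1} and \cite[Proposition 3.1]{G2}}]\label{strip}
    If a compact set $E\subseteq\R^m$ has smaller measure than a ball of radius $R$, then $E\subseteq S(u)$ for a polyhedral function $u$ with $\Lip u<R$.
\end{Thm}

We will smooth maps in the usual way. If $g$ is a $1$-Lipschitz map from $\R^D$ to a Euclidean space and $\xi$ is a standard Gaussian vector, then $g_\tau(x)=\E g(x+\tau\xi)$ is smooth and $1$-Lipschitz, and
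\begin{equation}\label{smoothing}
    |g_\tau-g|\le\tau\sqrt D,\qquad\Lip(g_\tau')\le1/\tau.
\end{equation}
Derivatives are measured in the operator norm. We write $\pi_V$ for the orthogonal projection onto a subspace $V$, and $Z_r$ for the closed $r$-neighborhood of a set $Z$. In the rest of this section, $m$ is a positive integer and $\eta>0$ is smaller than a suitable absolute constant.

A generalized strip collapses one direction. By averaging over subspaces and iterating, we can collapse all but $4m$ directions:

\begin{Lemma}\label{collapse}
    Let $4m\le M\le\eta^{-1/3}$ and $r>0$, and let $Z\subseteq\R^M$ have at most $e^m$ points. There is a smooth $1$-Lipschitz map $T:\R^M\to\R^M$ such that
    \[|T-\id|\le r/\eta,\qquad\Lip(T')\le1/(\eta r),\]
    and for every $x\in Z_r$, at most $4m$ singular values of $T'(x)$ exceed $\eta^2$.
\end{Lemma}
\begin{proof}
    For subspaces $F,V\subseteq\R^M$ of dimensions $m$ and $4m$, let
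    \[a(F,V)=\min\{|\pi_V\nu|^2:\nu\in F,\ |\nu|=1\}.\]
    Let $F$ be the range of a standard Gaussian $M\times m$ matrix $G$. Then $a(F,V)\ge\sigma^2/\|G\|^2$, where $\sigma$ is the least singular value of $\pi_VG$. Gordon's inequality \cite[Theorem II.13]{DS} gives $\E\sigma\ge\sqrt{4m}-\sqrt m$. Also, $\E\|G\|^2\le Mm$. So by the Cauchy--Schwarz inequality, $\E a(F,V)\ge(\E\sigma)^2/\E\|G\|^2\ge1/M$. As $a$ is uniformly continuous, there is a finite list $\mathcal F$ of $m$-dimensional subspaces such that for every $V$, the average of $a(F,V)$ over $F\in\mathcal F$ is at least $1/(2M)$.

    Let $F\in\mathcal F$. The set $\pi_F(Z_{2r})$ is a union of at most $e^m$ balls of radius $2r$ in $F$, and $2e<6$. By Theorem~\ref{strip}, it lies in $S(u)$ for a polyhedral $u:F\to\R$ with $\Lip u<6r$. Put $v_F=(\id-\prox_u)\circ\pi_F$. Then $|v_F|\le6r$, and almost everywhere, $v_F'$ is symmetric with $0\le v_F'\le I$. By the area formula, the derivative of $\prox_u$ is singular almost everywhere on $S(u)$. So for almost every $x\in Z_{2r}$, the matrix $v_F'(x)$ fixes a unit vector $\nu\in F$. At such points, $v_F'(x)\ge\nu\nu^T$, and hence $\tr(\pi_Vv_F'(x))\ge a(F,V)$ for every $V$.

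    Let $v$ be the average of the maps $v_F$, and let $w=v_\tau$ with $\tau=r/\sqrt{2M}$. Then $|w|\le6r$ and $0\le w'\le I$. Since $|\tau\xi|\le r$ with probability at least $1/2$,
    \[\tr(\pi_Vw'(x))\ge\frac1{4M}\qquad(x\in Z_r,\ \dim V=4m).\]
    The map $T_1=\id-w$ is $1$-Lipschitz. Using $(I-w')^2\le I-w'$, we see that for $x\in Z_r$, the derivative $T_1'(x)$ multiplies volumes in $V$ by at most
    \[\det\bigl(\pi_V(I-w'(x))|_V\bigr)^{1/2}\le e^{-\tr(\pi_Vw'(x))/2}\le e^{-1/(8M)}.\]

    The set $T_1(Z_r)$ lies in the $r$-neighborhood of $T_1(Z)$. Repeat the construction for $T_1(Z)$ to get $T_2$, and continue in this way. Let $T=T_l\circ\dots\circ T_1$, where $l=\lceil16M^2\log(1/\eta)\rceil$. For $x\in Z_r$, the product of the $4m$ largest singular values of $T'(x)$ is at most $e^{-l/(8M)}\le\eta^{8m}$, so the smallest of them is at most $\eta^2$. Finally, $|T-\id|\le6lr$, and $\Lip(T')\le l\sqrt{2M}/r$ by \eqref{smoothing} and the chain rule. These bounds suffice because $M\le\eta^{-1/3}$.
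\end{proof}

We use the Johnson--Lindenstrauss lemma \cite{JL} together with Kirszbraun's theorem, in the following form. There is an absolute integer $C_0$ such that for any set $Z$ of at most $e^m$ points in a Hilbert space, some $1$-Lipschitz map from the whole space to $\R^{C_0m}$ shrinks no distance in $Z$ by more than a factor of $2$. The oscillating maps come from a truncated version of this statement. The same device appears in \cite{BRS,GK}.

\begin{Lemma}\label{truncated}
    Let $\rho>0$, and let $Z\subseteq\R^D$ have at most $e^m$ points. There is a $1$-Lipschitz map $\kappa:\R^D\to\R^{C_0m}$ such that $|\kappa|\le\rho$ and
    \[|\kappa(z)-\kappa(z')|\ge\tfrac13\min(|z-z'|,\rho)\qquad(z,z'\in Z).\]
\end{Lemma}
\begin{proof}
    The Gaussian kernel is positive definite, so the metric $\rho(1-e^{-|z-z'|^2/\rho^2})^{1/2}$ on $Z$ embeds isometrically in a Hilbert space. Its ratio to $\min(|z-z'|,\rho)$ is between $2/3$ and $1$. The Johnson--Lindenstrauss lemma now gives $\kappa$ on $Z$, with an image of diameter at most $\rho$. Translate this image into $B(0,\rho)$, extend the map by Kirszbraun's theorem, and project onto $B(0,\rho)$.
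\end{proof}

We can now state the key result. The results in \cite{BRS,GK} preserve a limited range of distances, or a snowflaked metric. Here the original distances are preserved at arbitrarily many scales, and neither the dimension nor the distortion depends on their number.

\begin{Prop}\label{reduction}
    Let $Y\subseteq\ell_2$ have diameter at most $1$, let $Y_0,\dots,Y_N\subseteq Y$, and let $m\le\eta^{-1/4}$. Assume the following:
    \begin{enumerate}
        \item $\log\cN(Y,\eta^{N+2})\le\eta^{-1/4}$.
        \item For $0\le j\le N+6$, the $\eta^{j+1}$-components of $Y$ have diameter at most $\eta^j$.
        \item For $0\le n\le N$, every subset of $Y_n$ whose nonzero distances lie in $(\eta^{n+2},\eta^{n-10}]$ has at most $e^m$ points.
    \end{enumerate}
    Then there is a $6$-Lipschitz map $\Phi:Y\to\R^{8(C_0+4)m}$ such that for $0\le n\le N$,
    \begin{equation}\label{lower}
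        |\Phi(x)-\Phi(y)|\ge\frac{|x-y|}7\quad\text{if $x,y\in Y_n$ and $\eta^{n+1}<|x-y|\le\eta^n$.}
    \end{equation}
\end{Prop}
\begin{proof}
    All constants in this proof are absolute. Let $M=(C_0+4)m$, so that $M\le\eta^{-1/3}$. Fix $j_0\in\{-10,\dots,-3\}$. We will construct a $2$-Lipschitz map $\varphi:Y\to\R^M$ that satisfies \eqref{lower} for $n\equiv j_0+2\pmod8$. The direct sum of these eight maps is then a suitable $\Phi$.

    Apply the Johnson--Lindenstrauss lemma to an $\eta^{N+2}$-net of $Y$ given by (1). We get a $1$-Lipschitz map $x\mapsto\bar x$ from $Y$ to $\R^D$ with $D\le1/\eta$ and
    \begin{equation}\label{bar}
        |\bar x-\bar y|\ge\tfrac12|x-y|-3\eta^{N+2}\qquad(x,y\in Y).
    \end{equation}
    Call the $\eta^{j+1}$-components of $Y$ the \emph{pieces of level $j$}. For $j<0$, the only piece is $Y$. Put $Y_n=\emptyset$ for $n<0$ and $n>N$. For $j=j_0,j_0+8,\dots$, we assign to each piece $P$ of level $j$ an affine $1$-Lipschitz map $\alpha_P:\R^D\to\R^M$, in such a way that
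    \begin{equation}\label{invariant}
        \text{the linear part of $\alpha_P$ has rank at most $4m$ if $P$ meets $Y_{j+2}$.}
    \end{equation}
    We start with the zero map at level $j_0$, and stop at the first level $J>N-2$ of this progression. Suppose that $P$ has level $j\le N-2$ and that $\alpha_P$ is defined. Let $L$ be its linear part.

    \emph{Step 1: restoring distances.} If $P$ does not meet $Y_{j+2}$, let $g_P=\alpha_P$. Otherwise, \eqref{invariant} allows us to identify $\R^{C_0m}$ with a subspace of $\R^M$ orthogonal to the range of $L$. As in Nash's construction of isometric embeddings \cite{Nash}, we will add the missing part of the metric in these normal directions. Let $A=(I-L^TL)^{1/2}$, so that
    \begin{equation}\label{pythagoras}
        |Lz|^2+|Az|^2=|z|^2\qquad(z\in\R^D).
    \end{equation}
    By (2) and (3), the set $P\cap Y_{j+2}$ has an $\eta^{j+4}$-net of at most $e^m$ points. Take $\kappa$ from Lemma~\ref{truncated} for the image of this net under $x\mapsto A\bar x$, with $\rho=\eta^{j+2}$. Define
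    \[g_P=\alpha_P+\kappa_\tau\circ A,\qquad\tau=\eta^{j+5}.\]
    By orthogonality and \eqref{pythagoras}, $g_P$ is $1$-Lipschitz. We also have $|g_P-\alpha_P|\le\eta^{j+2}$, and \eqref{smoothing} gives $\Lip(g_P')\le\eta^{-j-5}$ and $|\kappa_\tau-\kappa|\le\eta^{j+4}$.

    Let $x,y\in P\cap Y_{j+2}$ with $|x-y|\le\eta^{j+2}$. Then $|A(\bar x-\bar y)|\le\rho$, so comparing with nearby points of the net gives
    \[|\kappa_\tau(A\bar x)-\kappa_\tau(A\bar y)|\ge\tfrac13|A(\bar x-\bar y)|-C\eta^{j+4}.\]
    Using orthogonality and \eqref{pythagoras} again, we obtain
    \begin{equation}\label{restored}
        |g_P(\bar x)-g_P(\bar y)|\ge\tfrac13|\bar x-\bar y|-C\eta^{j+4}.
    \end{equation}

    \emph{Step 2: freeing directions.} By (2) and (3), the set $P\cap Y_{j+10}$ has an $\eta^{j+5}$-net of at most $e^m$ points. Take $T$ from Lemma~\ref{collapse} for the image of this net under $x\mapsto g_P(\bar x)$, with $r=\eta^{j+5}$. If the set is empty, take $T=\id$. The map $f_P=T\circ g_P$ is $1$-Lipschitz, and
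    \begin{equation}\label{freed}
        |f_P-g_P|\le\eta^{j+4},\qquad\Lip(f_P')\le2\eta^{-j-6}.
    \end{equation}
    For $x\in P\cap Y_{j+10}$, at most $4m$ singular values of $f_P'(\bar x)$ exceed $\eta^2$.

    \emph{Step 3: linearizing.} Let $Q\subseteq P$ be a piece of level $j+8$. Pick $x_Q\in Q$, taking it from $Y_{j+10}$ if possible. In the singular value decomposition of $f_P'(\bar x_Q)$, replace the values not exceeding $\eta^2$ with zero. Let $\alpha_Q$ be the affine map with this linear part that agrees with $f_P$ at $\bar x_Q$. It is $1$-Lipschitz and satisfies \eqref{invariant} at level $j+8$. Since $\diam Q\le\eta^{j+8}$, Taylor's formula and \eqref{freed} show that
    \begin{equation}\label{linearized}
        |\alpha_Q(\bar x)-f_P(\bar x)|\le\eta^{-j-6}\eta^{2j+16}+\eta^2\eta^{j+8}=2\eta^{j+10}\qquad(x\in Q).
    \end{equation}
    This completes the recursion.

    Define $\varphi(x)=\alpha_Q(\bar x)$, where $Q$ is the piece of level $J$ containing $x$. Passing from level $j$ to level $j+8$ changes the value at $\bar x$ by at most $2\eta^{j+2}$. Summing these changes over the later levels and using \eqref{linearized}, we find that for each piece $P$ of level $j<J$ in the construction,
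    \begin{equation}\label{close}
        |\varphi(x)-f_P(\bar x)|\le5\eta^{j+10}\qquad(x\in P).
    \end{equation}

    Let $x,y\in Y$. If $|x-y|\le\eta^{J+1}$, then $x$ and $y$ share a piece of level $J$, so $|\varphi(x)-\varphi(y)|\le|x-y|$. Otherwise, $\eta^{j+9}<|x-y|\le\eta^{j+1}$ for one of our levels $j<J$. Then they share a piece of level $j$, and \eqref{close} gives
    \[|\varphi(x)-\varphi(y)|\le|x-y|+10\eta^{j+10}\le2|x-y|.\]
    Finally, let $x,y,n$ be as in \eqref{lower}, where $j=n-2$ is one of our levels. The points share a piece of level $j$. Combining \eqref{bar}, \eqref{restored}, \eqref{freed} and \eqref{close}, we conclude that
    \[|\varphi(x)-\varphi(y)|\ge\tfrac16|x-y|-C\eta^{n+2}\ge\tfrac17|x-y|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_hilbert} for $q>ks/2$]
    We may assume that $\diam X\le1$. Let $\mu$ satisfy \eqref{frostman} for $h=h_{k,q}$. In what follows, $N$ runs over the powers of $2$ starting from a large one, $N_0$.

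    Fix $N$, and put $\eta=N^{-4(s+1)}$. Since $X$ has order $s$, we have $\log\cN(X,\eta^{N+7})\le b$, where $b=C_1(N\log N)^s$ and $C_1\ge1$ does not depend on $N$. For large $N$, we have $30b\le N^{s+1}=\eta^{-1/4}$.

    Apply Lemma~\ref{partition} with $r=\eta^j$ and $t=\eta^{j+1}$ for $0\le j\le N+6$, and intersect the resulting sets. The measure removed is at most $8\eta H(\eta^{N+7})\le1/N$. Remove also the points with $\mu(B(x,\eta^{N+3}))<e^{-b}/N$. By \eqref{inverse_mass}, these have measure at most $1/N$. Denote the remaining set by $Y^N$. For $0\le n\le N$, let
    \[\Delta_n(x)=\log\frac{\mu(B(x,\eta^{n-11}))}{\mu(B(x,\eta^{n+3}))}.\]
    Telescoping gives
    \begin{equation}\label{entropy}
        \sum_{n=0}^N\Delta_n(x)\le14(b+\log N)\le15b\qquad(x\in Y^N).
    \end{equation}

    For $m\le N^{s+1}$, we claim that Proposition~\ref{reduction} applies to $Y^N$ and the sets $Y_n=\{x\in Y^N:\Delta_n(x)\le m\}$. Only (3) needs checking. If $Z\subseteq Y_n$ is a set as in (3), then the balls $B(z,\eta^{n+3})$, $z\in Z$, are disjoint. Let $z_0$ be the center of the one with least measure. All of them lie in $B(z_0,\eta^{n-11})$, so $\#Z\le e^{\Delta_n(z_0)}\le e^m$. Let $\Phi_{N,m}$ be the map given by the proposition.

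    We have $\sum_N\mu(X\setminus Y^N)\le4/N_0<1$. So there is a compact set $K\subseteq\bigcap_NY^N$ with $\mu(K)>0$ and $\diam K\le e^{-N_0/2}$. Translate the maps $\Phi_{N,m}$ so that they vanish at a common point of $K$. Choose $\delta>0$ with $q>ks/2+k\delta$, and let $G_{N,m}$ be independent standard Gaussian matrices of size $k\times8(C_0+4)m$. Define $f:K\to\R^k$ by
    \[f=\sum_N\sum_mN^{-\delta}m^{-1/2}G_{N,m}\Phi_{N,m},\]
    where $m$ runs over the powers of $2$ in $[1,N^{s+1}]$. Since $\E\|G_{N,m}\|\le C\sqrt m$, the expected sum of the Lipschitz constants of the terms is at most $C\sum_NN^{-\delta}\log N<\infty$. Thus almost surely, the series converges and $f$ is Lipschitz.

    For fixed $x,y\in K$, the coordinates of $f(x)-f(y)$ are independent centered Gaussian variables with variance
    \[\sigma(x,y)^2=\sum_N\sum_mN^{-2\delta}m^{-1}|\Phi_{N,m}(x)-\Phi_{N,m}(y)|^2.\]
    We show that $\sigma^{-k}$ is integrable on $K\times K$. The diagonal is null by \eqref{frostman}, and every other pair belongs to one of the sets
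    \[W_N=\{(x,y)\in K\times K:e^{-N}<|x-y|\le e^{-N/2}\}.\]
    Let $(x,y)\in W_N$, and use the $\eta$, $b$ and $\Delta_n$ belonging to this $N$. There is an $n\in\{0,\dots,N\}$ with $\eta^{n+1}<|x-y|\le\eta^n$. Let $m$ be the least power of $2$ that is at least $\max(1,\Delta_n(x),\Delta_n(y))$. By \eqref{entropy}, $m\le30b\le N^{s+1}$, so \eqref{lower} yields
    \[\sigma(x,y)^{-k}\le CN^{k\delta}\,\frac{(1+\Delta_n(x))^{k/2}+(1+\Delta_n(y))^{k/2}}{|x-y|^k}.\]
    For fixed $x$ and $n$, the relevant points $y$ lie in $O(\log N)$ dyadic annuli around $x$ of radius at most $e^{-N/2}$. By \eqref{frostman}, the integral of $|x-y|^{-k}$ over each annulus is at most $CN^{-q}$. Since $k\ge2$, \eqref{entropy} gives
    \[\sum_{n=0}^N(1+\Delta_n(x))^{k/2}\le(N+1+15b)^{k/2}\le C(N\log N)^{ks/2}.\]
    By symmetry in $x$ and $y$, it follows that
    \[\int_{W_N}\sigma^{-k}\,d(\mu\times\mu)\le CN^{k\delta-q+ks/2}(\log N)^{1+ks/2},\]
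    which is summable over the powers of $2$.

    The probability that $|f(x)-f(y)|\le\varepsilon$ is at most $C\varepsilon^k\sigma(x,y)^{-k}$. By Fatou's lemma, we can therefore fix a Lipschitz realization $f$ such that
    \[(\mu\times\mu)\{(x,y)\in K\times K:|f(x)-f(y)|\le\varepsilon\}\le C\varepsilon^k\]
    along a sequence $\varepsilon\to0$. For these $\varepsilon$, partition $\R^k$ into cubes of diameter $\varepsilon$. The squares of the measures of their preimages sum to at most $C\varepsilon^k$. By the Cauchy--Schwarz inequality, $f(K)$ meets at least $c\varepsilon^{-k}$ of the cubes. Hence the measure of its $\varepsilon$-neighborhood stays bounded away from zero. As $f(K)$ is compact, $\lambda(f(K))>0$, and Theorem~\ref{laczkovich} finishes the proof.
\end{proof}

\section{Examples of spaces with null Lipschitz images}\label{sec:examples}

Our examples are products of finite spaces on which Lipschitz functions are almost constant. Each finite space carries its uniform probability measure.

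\begin{Def}
    An \emph{$M$-block} is a finite metric space whose nonzero distances lie in $[M^{-2},1]$ and whose balls of radius $1/5$ have measure at most $e^{-M/1000}$. It is \emph{$(t,p)$-concentrated} if every real $1$-Lipschitz function on it is within $t$ of a constant outside a set of measure at most $p$.
\end{Def}

We need two standard instances of the concentration of measure.

\begin{Lemma}\label{blocks}
    Let $M$ be a sufficiently large integer.
    \begin{enumerate}
        \item There is an $M$-block with $2^M$ points that is $(t,Ce^{-ctM})$-concentrated for every $t>0$, where $c$ and $C$ are absolute.
        \item For each integer $2\le K\le M$, there is an $M$-block in $\R^M$ with $K^M$ points that is $(t+1/K,2e^{-t^2M})$-concentrated for every $t>0$.
    \end{enumerate}
\end{Lemma}
\begin{proof}
    For (1), take a $3$-regular expander on $2^M$ vertices \cite{Bol}. In it, every set of at most half of the vertices grows by a factor of at least $1+c$ when its neighbors are added. Use the metric $\min(1,d/M)$, where $d$ is the graph distance. A ball of radius $1/5$ has at most $3\cdot2^{M/5}$ points, so this is an $M$-block. Let $g$ be $1$-Lipschitz with median $a$. If we add neighbors to $\{g>a+t\}$ a total of $\lfloor tM\rfloor$ times, we stay inside $\{g>a\}$, which has measure at most $1/2$. So $\{g>a+t\}$ has measure at most $(1+c)^{-\lfloor tM\rfloor}$. The same applies to $\{g<a-t\}$.

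    For (2), take the grid $M^{-1/2}\{0,1/K,\dots,(K-1)/K\}^M$. The squared distance from a fixed point to a random one is an average of $M$ independent variables in $[0,1]$. Each has mean at least $(K^2-1)/(12K^2)\ge1/16$. By Hoeffding's inequality, a ball of radius $1/5$ has measure at most $e^{-2M(1/16-1/25)^2}\le e^{-M/1000}$. Extend a given $1$-Lipschitz function to the solid cube $M^{-1/2}[0,1]^M$. The uniform measure on this cube is the image of the standard Gaussian measure under a $(2\pi M)^{-1/2}$-Lipschitz map. By Gaussian concentration \cite{Led}, the function is within $t$ of its mean with probability at least $1-2e^{-t^2M}$. Rounding down sends a uniform point of the cube to a uniform point of the grid and moves it by at most $1/K$.
\end{proof}

Fix a gauge $h$, and write $\Lambda(r)=r^k/h(r)$. There is a $\beta>0$ such that
\begin{equation}\label{doubling}
    h(ur)\ge cu^\beta h(r)\qquad(r>0,\ 0<u\le1).
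\end{equation}
Given $r_1>0$ and $M_n$-blocks $(X_n,d_n)$, $n\ge1$, define $r_{n+1}$ by $h(r_{n+1})=h(r_n)/\#X_n$. We have $\#X_n\ge e^{M_n/1000}$. So if all $M_n$ exceed a constant depending on $h$, which we assume, then \eqref{doubling} implies that $r_{n+1}\le M_n^{-2}r_n\le r_n/2$. Let
\[X=\prod_{n\ge1}X_n,\qquad d(x,y)^2=\sum_{n\ge1}r_n^2d_n(x_n,y_n)^2.\]
This is a compact metric space. If the blocks are Euclidean, it embeds isometrically in $\ell_2$. Fixing the first $n-1$ coordinates splits $X$ into $h(r_1)/h(r_n)$ sets of diameter at most $2r_n$, which we call \emph{cylinders of level $n$}.

\begin{Lemma}\label{product}
    We have $\cH^h(X)>0$. Suppose in addition that $X_n$ is $(t_n,p_n)$-concentrated, where $t_n\ge M_n^{-2}$, and that
    \begin{equation}\label{criterion}
        \Lambda(r_n)t_n^k+\Lambda(r_{n+1})p_n\to0.
    \end{equation}
    Then $\lambda(f(X))=0$ for every Lipschitz map $f:X\to\R^k$.
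\end{Lemma}
\begin{proof}
    We verify \eqref{frostman} for the product measure. A ball of radius $r\in[r_{n+1},r_n)$ lies in a cylinder of level $n$. If $r<M_n^{-2}r_n$, it even lies in a cylinder of level $n+1$, so its measure is at most $h(r)/h(r_1)$. In an $M$-block, a ball of radius $u\in[M^{-2},1]$ has measure at most $Cu^\beta$, with $C$ depending only on $\beta$. So for the remaining radii, the measure is at most $Ch(r_n)(r/r_n)^\beta\le Ch(r)$.

    Now let $f$ be $1$-Lipschitz, and consider a cylinder of level $n$. Fixing also the coordinates after the $n$th gives a copy of $X_n$ scaled by $r_n$, with one point in each subcylinder of level $n+1$. Apart from a proportion of at most $kp_n$, these points are mapped into one cube of side $2t_nr_n$. Since $r_{n+1}\le t_nr_n$, their subcylinders are mapped into one cube of side $6t_nr_n$. The image of each of the other subcylinders has measure at most $(2r_{n+1})^k$. Summing over the cylinders of level $n$, we get
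    \[\lambda(f(X))\le C\bigl(\Lambda(r_n)t_n^k+\Lambda(r_{n+1})p_n\bigr)\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_all}]
    Theorem~\ref{kmz} shows that (3) implies (1), and (1) implies (2) trivially. Suppose that (3) fails. We choose Euclidean blocks recursively so that \eqref{criterion} holds.

    Let $r_1=1$. Given $r_n$, take an integer $K\ge2$ such that $t_n=2/K$ satisfies $\Lambda(r_n)t_n^k\le1/n$. For large $M$, the block in Lemma~\ref{blocks}(2) is $(t_n,2e^{-M/K^2})$-concentrated. Choosing it leads to $r_{n+1}=r(M)$, where $h(r(M))=K^{-M}h(r_n)$. It is enough to show that
    \[\liminf_{M\to\infty}\Lambda(r(M))e^{-M/K^2}=0,\]
    as a suitable large $M$ then makes the second term of \eqref{criterion} at most $1/n$.

    If this lower limit is positive, then $r(M)^k\ge c\,h(r(M))^{1-\theta}$ for all large $M$, where $\theta=1/(K^2\log K)\in(0,1)$. For $r(M+1)\le r\le r(M)$, this gives
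    \[h(r)\le Kh(r(M+1))\le Cr^{k/(1-\theta)}.\]
    So (3) holds, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of the negative parts of Theorems~\ref{main_metric} and~\ref{main_hilbert}]
    Let $h=h_{k,q}$, take $r_1$ sufficiently small, and write $L_n=\log(1/r_n)$. In both constructions, we will have $\log\#X_n\le CL_n^s$. This implies that
    \[kL_{n+1}\le\log(1/h(r_{n+1}))\le CL_n^s.\]
    For $2r_{n+1}\le r<2r_n$, covering $X$ by the cylinders of level $n+1$ then gives $\log\cN(X,r)\le CL_n^s$. Thus $X$ has order $s$. Moreover, $\Lambda(r_n)\le CL_n^q$ and $\Lambda(r_{n+1})\le CL_n^{sq}$.

    If $q<ks$, use the blocks from Lemma~\ref{blocks}(1), with
    \[M_n=\lceil L_n^s\rceil,\qquad t_n=\frac{\log^2M_n}{M_n},\qquad p_n=Ce^{-c\log^2M_n}.\]
    If $q<ks/2$, we may instead use the Euclidean blocks from Lemma~\ref{blocks}(2), with
    \[K=M_n=\lceil L_n^s/\log L_n\rceil,\qquad t_n=\frac{2\log M_n}{\sqrt{M_n}},\qquad p_n=2e^{-\log^2M_n}.\]
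    In each case, $L_n^qt_n^k\to0$, and $p_n$ tends to zero faster than every power of $1/L_n$. So \eqref{criterion} holds, and Lemma~\ref{product} applies.
\end{proof}

\section{Open questions}\label{sec:open}

Our arguments do not decide what happens at the critical exponents themselves.

\begin{Question}
    Is $h_{k,ks}$ $k$-sufficient for compact metric spaces of order $s$? Is $h_{k,ks/2}$ $k$-sufficient for compact subsets of $\ell_2$ of order $s$?
\end{Question}

The assumption $k\ge2$ in Theorem~\ref{main_hilbert} was used only to sum the quantities $(1+\Delta_n)^{k/2}$. For $k=s=1$, the examples in Section~\ref{sec:examples} and Theorem~\ref{main_metric} place the critical exponent in $[1/2,1]$.

\begin{Question}
    Is $h_{1,q}$ $1$-sufficient for compact subsets of $\ell_2$ of finite upper box dimension whenever $q>1/2$?
\end{Question}

The blocks in Section~\ref{sec:examples} have unbounded dimension, so they say nothing about subsets of a fixed $\R^d$. There, every $q>1$ is sufficient by the projection theorem and Theorem~\ref{laczkovich}.

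\begin{Question}
    For $d>k\ge2$, what is the infimum of those $q$ for which $h_{k,q}$ is $k$-sufficient for compact subsets of $\R^d$?
\end{Question}

\end{document}
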